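\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\A}{\mathring{A}}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\newcommand{\ii}{\mathrm{i}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
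\numberwithin{equation}{section}

\title{Flexibility of Critical Surfaces of the Hawking Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a time symmetric slice obeying the dominant energy condition, the Hawking energy is non-negative on its mean convex, area constrained critical spheres with non-negative Lagrange parameter. We show that neither this theorem nor its rigidity statement extends to general slices, even for strict local maximizers. Positivity already fails in Minkowski space.

In fact, every closed surface in a slice of any space time is a $C^{2,1/2}$ limit of strict local maximizers with prescribed Lagrange parameter, which lie in slices converging in $C^{2,1/2}$ to the given one. The exponent $1/2$ is optimal. A second construction yields critical spheres of negative energy in maximal, asymptotically flat initial data.
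\end{abstract}

\maketitle

\section{Introduction}

This paper answers the question whether the Hawking energy is non-negative on its area constrained critical surfaces when the slice is not time symmetric.

The Hawking energy \cite{Hawking} is one of the simplest proposals for the energy enclosed by a surface. Its main defect is its sign: it is negative on every closed surface in Euclidean space except the round spheres. It is therefore only useful on distinguished surfaces. D. Christodoulou and S.-T. Yau \cite{CY} proved that it is non-negative on stable spheres of constant mean curvature in time symmetric slices of non-negative scalar curvature. T. Lamm, J. Metzger and F. Schulze \cite{LMS} proposed to use the critical surfaces of the energy itself.

We fix some notation. Let $(N^4,h)$ be a smooth, time oriented Lorentz manifold. A \emph{slice} is a smooth, embedded, space like hypersurface $M\subset N$. We denote its metric by $g$ and its second fundamental form by $K$. We also consider abstract initial data $(M,g,K)$. They are \emph{time symmetric} if $K=0$ and \emph{maximal} if $\tr K=0$, and they obey the \emph{dominant energy condition} if
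\begin{equation}\label{eq_dec}
\Sc+(\tr K)^2-|K|^2\geq 2\,|\Div (K-(\tr K)g)| .
\end{equation}
Surfaces $\Sigma\subset M$ are smooth, closed, connected, embedded and two sided. We write $\nu$ for the unit normal, $H$ for the mean curvature and $\A$ for the trace free second fundamental form of $\Sigma$ in $M$. Further we set $P:=\tr_\Sigma K$ and $\eta:=K(\nu,\cdot)|_{T\Sigma}$. The Hawking energy is
\[
\EE[\Sigma]:=\sqrt{\frac{|\Sigma|}{16\pi}}\left(1-\frac{\HH[\Sigma]}{4\pi}\right),\qquad
\HH[\Sigma]:=\frac14\int_\Sigma H^2-P^2\dmu .
\]
Since $H^2-P^2$ is the squared length of the mean curvature vector of $\Sigma$ in $N$, these quantities do not depend on the slice through $\Sigma$.

Following \cite{PD1}, we call $\Sigma$ a \emph{Hawking surface of $M$ with parameter $\lambda$} if it is a critical point of
\[
\JJ[\Sigma]:=\HH[\Sigma]-\frac{\lambda}{2}|\Sigma|
\]
among the surfaces in $M$. The variation of $\JJ$ along $f\nu$ was computed by A. Friedrich \cite[Section 2]{Friedrich}. In the form used in \cite{PD1} it reads
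\begin{align}
\delta_f\JJ&=-\frac12\int_\Sigma f\left(\Delta H+H|\A|^2+H\Ric(\nu,\nu)+\lambda H+T\right)\dmu,\label{eq_EL}\\
T&:=\frac12HP^2+P\tr_\Sigma\nabla_\nu K-2\Div_\Sigma(P\eta).\label{eq_T}
\end{align}
We call $\Sigma$ a \emph{strict local maximizer} if all other surfaces in $M$ which have the same area and are $C^2$ close to $\Sigma$ have strictly smaller Hawking energy.

Suppose that $K=0$ and $\Sc\geq0$. Then every Hawking sphere with $H>0$ and $\lambda\geq 0$ satisfies $\EE\geq0$ by \cite[Theorem 4]{LMS}. If it bounds a compact region and $\EE=0$, then this region is a Euclidean ball, as shown by A. Pe\~nuela Diaz \cite{PD1}. For $K\neq0$ he proved positivity and rigidity under \eqref{eq_dec} and additional integral conditions involving $K$ and $\nabla K$, which he describes as neither optimal nor physically motivated. He also obtained positivity along foliations near infinity \cite{PD2}. More recently he obtained it under a hypothesis called connection compatibility \cite{PD3}. To our knowledge it has remained open whether an additional hypothesis is needed at all.

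In Section \ref{section_slices} we show that being a Hawking surface of some slice places no closed restriction on the curvature of a surface.

\begin{theorem}\label{thm_flex}
Let $M$ be a slice of $N$, let $\Sigma\subset M$ be any surface and let $\lambda\in\R$. There are slices $M_m$ of $N$ and surfaces $\Sigma_m\subset M_m$ with the following properties.
\begin{enumerate}
\item As $m\to\infty$ we have $M_m\to M$ and $\Sigma_m\to\Sigma$ in $C^{2,1/2}$. The slices $M_m$ agree with $M$ outside a prescribed neighborhood of $\Sigma$.
\item Each $\Sigma_m$ is a Hawking surface of $M_m$ with parameter $\lambda$ and a strict local maximizer.
\item If the first variation of $\EE$ at $\Sigma$ is not zero, then $\EE[\Sigma_m]=\EE[\Sigma]$.
\end{enumerate}
\end{theorem}

In particular the induced data $(g_m,K_m)$ converge to $(g,K)$ in $C^{1,1/2}\times C^{0,1/2}$. The exponent cannot be improved.

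\begin{theorem}\label{thm_sharp}
Let $\sigma>1/2$ and let $\Sigma_m$ be Hawking surfaces with parameter $\lambda$ of slices $M_m$. If $M_m\to M$ and $\Sigma_m\to\Sigma$ in $C^{2,\sigma}$, then $\Sigma$ is a Hawking surface of $M$ with parameter $\lambda$.
\end{theorem}

One might hope that positivity survives for maximal data, since there \eqref{eq_dec} still implies $\Sc\geq0$. In Section \ref{section_maximal} we rule this out, without changing the metric.

\begin{theorem}\label{thm_maximal}
Let $\Sigma$ be a surface in a Riemannian three manifold $(M,g)$ and let $\lambda\in\R$. For all large $k$ there is a smooth, trace free, symmetric two tensor $K_k$, supported in a prescribed neighborhood of $\Sigma$, and a Hawking surface $\Sigma_k$ of $(M,g,K_k)$ with parameter $\lambda$ such that
\[
\|K_k\|_{C^0}+\|\Div K_k\|_{C^0}\leq Ck^{-1/2}
\]
and $\Sigma_k\to\Sigma$ in $C^{2,1/2}$.
\end{theorem}

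This settles the question above in the negative.

\begin{corollary}\label{cor_main}
Let $\lambda\geq0$. There are Hawking spheres with parameter $\lambda$ and $H>|P|$ of each of the following kinds.
\begin{enumerate}
\item Strict local maximizers with any prescribed negative energy, in slices of Minkowski space which agree with a hyperplane outside a compact set.
\item Strict local maximizers with zero energy, in slices of a nowhere flat space time obeying the dominant energy condition.
\item Spheres of negative energy in complete, maximal, asymptotically flat initial data on $\R^3$ obeying the dominant energy condition.
\end{enumerate}
\end{corollary}

Thus the additional hypotheses in \cite{PD1,PD3} cannot be dropped, and local maximality cannot replace them. Note that our results do not concern global maximizers. Nor do they concern surfaces which are critical under all variations in $N$, for which we refer to \cite{PD3}.

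It is known that time like oscillations of a surface raise its Hawking energy, see \cite{BJ}. We use oscillations which are too weak to affect the energy, but which make its first variation in the time direction very large. If the slope of the slice oscillates in phase with them, a quadratic interaction changes the Euler-Lagrange equation by an arbitrary function. The idea of cancelling an error by such an interaction goes back to J. Nash \cite{Nash}. H\"older thresholds between flexibility and rigidity are familiar from isometric embeddings \cite{CDS}. The tensors $K_k$ are high frequency waves of the kind considered by G. Burnett \cite{Burnett}. In contrast to Nash's scheme no iteration is needed here. The remaining error is removed by elliptic theory, and all our slices and surfaces are smooth.


\section{Critical Surfaces in Nearby Slices}\label{section_slices}

Throughout this section $N$, $M$, $\Sigma$ and $\lambda$ are fixed. Derivatives, integrals and norms on $\Sigma$ refer to its induced metric. We write $\CC^s$ for the H\"older space of non-integer, possibly negative, order $s$ and $\|\cdot\|_s$ for its norm, see Appendix \ref{app_osc}. Thus $\CC^{5/2}=C^{2,1/2}$.

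\subsection{The Euler-Lagrange System}

By means of the normal exponential maps of $\Sigma$ in $M$ and of $M$ in $N$ we identify an arbitrarily small neighborhood of $\Sigma$ with $\Sigma\times(-\delta,\delta)^2$. In the resulting coordinates $(x,r,t)$ we have $M=\{t=0\}$ and $\Sigma=\{r=t=0\}$, and $\partial_r,\partial_t$ is an orthonormal frame of the normal bundle of $\Sigma$.

\begin{definition}
For $z=(u,w):\Sigma\to\R^2$ and $\tau:\Sigma\times(-\delta,\delta)\to\R$, both small in $C^1$, we define the space like graphs
\[
\Sigma_z:=\{r=u(x),\ t=w(x)\},\qquad M_\tau:=\{t=\tau(x,r)\}.
\]
If $\tau$ has compact support, we extend $M_\tau$ by $M$. Convergence of surfaces to $\Sigma$ and of slices to $M$ means convergence of $z$ and $\tau$ to zero.
\end{definition}

Let $\gamma_z$ be the metric induced on $\Sigma_z$ and put $D_z:=\gamma_z^{ij}\nabla_i\nabla_j$. Up to a term depending only on $(x,z,\nabla z)$, the mean curvature vector of $\Sigma_z$ is the normal part of $(D_zu)\partial_r+(D_zw)\partial_t$. Hence $\JJ(z):=\JJ[\Sigma_z]$ has the form
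\begin{equation}\label{eq_L}
\JJ(z)=\int_\Sigma\LL\dmu,\qquad
\LL=\frac14\langle B_2D_zz,D_zz\rangle+\langle B_1,D_zz\rangle+B_0 .
\end{equation}
Here $\gamma_z$, $B_0$, $B_1$ and the symmetric matrix $B_2$ are smooth functions of $(x,z,\nabla z)$, and $B_2(x,0,0)=\diag(1,-1)$. The Euler-Lagrange operator $E=(E_1,E_2)$ of $\JJ$ is
\[
E(z)=\nabla_i\nabla_j\frac{\partial\LL}{\partial z_{ij}}-\nabla_i\frac{\partial\LL}{\partial z_i}+\frac{\partial\LL}{\partial z}.
\]
The derivatives of $\LL$ which occur here depend smoothly on $z\in\CC^{5/2}$ as elements of $\CC^{1/2}$. Therefore $E$ is a smooth map from a neighborhood of zero in $\CC^{5/2}(\Sigma,\R^2)$ to $\CC^{-3/2}(\Sigma,\R^2)$. Its linearization $E'(0)$ has smooth coefficients and the elliptic principal part $\frac12\diag(1,-1)\Delta^2$.

\begin{lemma}\label{lemma_variation}
Let $\tau$ and $u$ be smooth and set
\[
z:=(u,\tau(\cdot,u)),\qquad b:=\partial_r\tau(\cdot,u),\qquad d:=\partial_r^2\tau(\cdot,u).
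\]
The restriction $\FF(v):=\JJ(u+v,\tau(\cdot,u+v))$ of $\JJ$ to surfaces in $M_\tau$ satisfies
\begin{align}
\FF'(0)[v]&=\int_\Sigma\big(E_1(z)+bE_2(z)\big)v\dmu,\label{eq_first}\\
\FF''(0)[v,v]&=\JJ''(z)[(v,bv),(v,bv)]+\int_\Sigma E_2(z)\,d\,v^2\dmu.\label{eq_second}
\end{align}
In particular, $\Sigma_z$ is a Hawking surface of $M_\tau$ with parameter $\lambda$ if and only if $E_1(z)+bE_2(z)=0$.
\end{lemma}

\begin{proof}
Apply the chain rule to
\[
\big(u+\epsilon v,\tau(\cdot,u+\epsilon v)\big)=z+\epsilon(v,bv)+\tfrac12\epsilon^2(0,d\,v^2)+O(\epsilon^3).\qedhere
\]
\end{proof}

The slice enters only through $b$ and $d$. We may therefore construct the surface first and the slice afterwards.

\subsection{Construction of the Surfaces}

In Appendix \ref{app_osc} we define bounded functions $\phi_k$ on $\Sigma$ which oscillate with frequency $k$ and whose squares oscillate around $1$. For an integer $m\geq1$ and $k\geq2$ put
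\begin{equation}\label{eq_pq}
p:=m^{-1/2}\sum_{l=1}^mk^{3l/2}\phi_{k^l},\qquad
q:=m^{-1/2}\sum_{l=1}^mk^{-3l/2}\phi_{k^l}.
\end{equation}
A single frequency would suffice for every exponent below $1/2$. The sum over $m$ frequencies serves to reach the end point. In the rest of this section constants are independent of $m$ and $k$, and $o(1)$ refers to the limit $k\to\infty$ with $m$ fixed.

\begin{lemma}\label{lemma_pq}
We have
\[
\|p\|_{-3/2}\leq Cm^{-1/2},\qquad \|q\|_{C^1}=o(1),\qquad \|q\|_{C^2}^2\leq C\frac{k^m}{m}.
\]
Moreover, $\|c\,(pq-1)\|_{-3/2}=o(1)$ for every $c\in C^\infty(\Sigma)$.
\end{lemma}

\begin{proof}
The first estimate follows from \eqref{eq_osc3}. The next two follow from $\|\phi_k\|_{C^j}\leq Ck^j$ by summing a geometric series. For the last claim we write
\[
c\,(pq-1)=\frac1m\sum_{l}c\,(\phi_{k^l}^2-1)+\frac1m\sum_{l\neq n}k^{3(l-n)/2}\,c\,\phi_{k^l}\phi_{k^n}.
\]
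The terms of the first sum tend to zero by \eqref{eq_phi_square} and \eqref{eq_osc1}. The terms with $l<n$ tend to zero uniformly. For $l>n$ we regard $c\,\phi_{k^n}$ as part of the amplitude. Then \eqref{eq_osc2} bounds the norm of the term by a constant, depending on $c$, times
\[
k^{3(l-n)/2}\left(k^{-3l/2}+k^{2(n-l)}\right)=k^{-3n/2}+k^{(n-l)/2}=o(1).\qedhere
\]
\end{proof}

\begin{prop}\label{prop_surface}
If $m$ is large and $k$ is large depending on $m$, there are smooth maps $z$ and $c=(c_1,c_2)$ from $\Sigma$ to $\R^2$ such that
\begin{equation}\label{eq_system}
E_1(z)=c_1q\,(c_2+p),\qquad E_2(z)=c_2+p
\end{equation}
and
\[
\|z\|_{5/2}\leq Cm^{-1/2},\qquad \|c\|_{C^3}\leq C .
\]
If the first variation of $\EE$ at $\Sigma$ is not zero, we can also achieve $\EE[\Sigma_z]=\EE[\Sigma]$.
\end{prop}

\begin{proof}
Since $E'(0):\CC^{5/2}\to\CC^{-3/2}$ is elliptic, there is a finite dimensional space $V\subset C^\infty(\Sigma,\R^2)$ which together with the range of $E'(0)$ spans $\CC^{-3/2}$. For $y\in V$ put $c:=E(0)+y$ and define
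\[
\Phi(z,y):=E(z)-c,\qquad R(z,y):=\big(c_1(pq-1)+c_1c_2q,\ p\big).
\]
Then \eqref{eq_system} is the equation $\Phi=R$. The map $\Phi$ does not depend on $m$ or $k$ and vanishes at the origin. Its derivative there is surjective and has finite dimensional kernel.

Because $V$ has finite dimension, Lemma \ref{lemma_pq} shows that the Lipschitz constant of $R$ on a bounded set is $o(1)$. It also gives
\[
\|R(0,0)\|_{-3/2}\leq Cm^{-1/2}+o(1).
\]
Lemma \ref{lemma_perturb} now provides a solution with $\|z\|_{5/2}+\|y\|\leq Cm^{-1/2}$. All norms on $V$ are equivalent, so $c$ is bounded in $C^3$. The right hand side of \eqref{eq_system} is smooth, so $z$ is smooth by Lemma \ref{lemma_regularity}.

Finally, suppose that the derivative of $\EE[\Sigma_z]$ at $z=0$ in some smooth direction $z_0$ is not zero. We enlarge $V$ so that it contains $E'(0)z_0$. Then we append the component $\EE[\Sigma_z]-\EE[\Sigma]$ to $\Phi$ and the component $0$ to $R$. The vector $(z_0,E'(0)z_0)$ is annihilated by the derivative of the old components of $\Phi$, but not by that of the new one. Hence the derivative is still surjective and the same argument applies.
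\end{proof}

\subsection{Construction of the Slices}

\begin{proof}[Proof of Theorem \ref{thm_flex}]
Let $z=(u,w)$ and $c$ be as in Proposition \ref{prop_surface} and abbreviate the highest frequency by $\kappa:=k^m$. Fix $\zeta\in C_c^\infty(-\delta/2,\delta/2)$ with $\zeta=1$ near zero. With $s:=r-u(x)$ and a constant $\Theta>0$ to be chosen below, we define
\begin{align*}
\tau(x,r):=\zeta(s)w(x)&-m^{-1/2}\sum_{l=1}^mk^{-3l/2}c_1(x)\phi_{k^l}(x)\,s\,\zeta(k^ls)\\
&+\frac{\Theta}{2}m^{-1/2}\kappa^{-1/2}\phi_\kappa(x)\,s^2\zeta(\kappa s).
\end{align*}
This function is smooth and, for large $m$, compactly supported in $\Sigma\times(-\delta,\delta)$.

We first estimate $\tau$ as a function of $(x,s)$. On the support of the $l$-th summand we have $|s|\leq Ck^{-l}$. Hence its $C^j$ norm is at most $Ck^{l(j-5/2)}$ for $j\leq3$. Likewise, the $C^j$ norm of the last term is at most $C\Theta m^{-1/2}\kappa^{j-5/2}$. We apply Lemma \ref{lemma_lacunary} to the derivatives of order at most two. Since $u$ is bounded in $\CC^{5/2}$, we may then return to the variables $(x,r)$ and obtain
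\begin{equation}\label{eq_tau}
\|\tau\|_{5/2}\leq C(1+\Theta)m^{-1/2}.
\end{equation}

Next we evaluate at $s=0$. We find $\tau(\cdot,u)=w$, so that $\Sigma_z\subset M_\tau$. In the notation of Lemma \ref{lemma_variation} we have
\[
b=-c_1q,\qquad d=\Theta m^{-1/2}\kappa^{-1/2}\phi_\kappa .
\]
Thus \eqref{eq_system} gives $E_1(z)+bE_2(z)=0$, and $\Sigma_z$ is a Hawking surface of $M_\tau$ with parameter $\lambda$.

It remains to treat the second variation. By \eqref{eq_L} the form $\JJ''(z)$ is bounded on $W^{2,2}(\Sigma,\R^2)$ and depends continuously on $z\in C^2$. At $z=0$ and in the direction $(v,0)$ it equals $\frac12\int_\Sigma(\Delta v)^2\dmu$ up to terms bounded by $C\|v\|_{W^{2,2}}\|v\|_{W^{1,2}}$. The elliptic estimate for $\Delta$, interpolation and Young's inequality yield $c_0>0$ such that
\[
\JJ''(z)[(v,\tilde v),(v,\tilde v)]\geq c_0\|v\|_{W^{2,2}}^2-C\|v\|_{L^2}^2-C\|\tilde v\|_{W^{2,2}}^2
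\]
whenever $\|z\|_{C^2}$ is small. For $\tilde v=bv$, Lemma \ref{lemma_pq} gives
\[
\|bv\|_{W^{2,2}}^2\leq C\|b\|_{C^1}^2\|v\|_{W^{2,2}}^2+C\|b\|_{C^2}^2\|v\|_{L^2}^2
\leq o(1)\|v\|_{W^{2,2}}^2+C\frac{\kappa}{m}\|v\|_{L^2}^2 .
\]
As $\kappa\geq m$, we conclude that
\begin{equation}\label{eq_bad}
\JJ''(z)[(v,bv),(v,bv)]\geq(c_0-o(1))\|v\|_{W^{2,2}}^2-C_1\frac{\kappa}{m}\|v\|_{L^2}^2 .
\end{equation}
The constant $C_1$ does not depend on $\Theta$, because $z$ and $b$ do not. We choose $\Theta:=C_1+1$.

In $E_2(z)=c_2+p$ the highest frequency dominates, so that uniformly on $\Sigma$
\[
E_2(z)\,d=\Theta\frac{\kappa}{m}\left(\phi_\kappa^2+o(1)\right).
\]
Moreover, \eqref{eq_phi_square} and \eqref{eq_osc4} imply
\[
\left|\int_\Sigma(\phi_\kappa^2-1)v^2\dmu\right|\leq C\kappa^{-2}\|v^2\|_{W^{2,1}}\leq C\kappa^{-2}\|v\|_{W^{2,2}}^2 .
\]
Inserting these estimates and \eqref{eq_bad} into \eqref{eq_second} we arrive at
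\[
\FF''(0)[v,v]\geq(c_0-o(1))\|v\|_{W^{2,2}}^2+(1-o(1))\frac{\kappa}{m}\|v\|_{L^2}^2\geq\frac{c_0}{2}\|v\|_{W^{2,2}}^2,
\]
provided $k$ is large depending on $m$.

For each large $m$ fix such a $k$ and set $M_m:=M_\tau$ and $\Sigma_m:=\Sigma_z$. Since $\tau$ is smooth, the form $\FF''(v)$ on $W^{2,2}$ depends continuously on $v\in C^2$. By Taylor's theorem $\FF(v)>\FF(0)$ for all $v\neq0$ which are small in $C^2$. For a competitor with the same area as $\Sigma_m$ this means that $\HH$ is strictly larger and $\EE$ is strictly smaller. This proves (2). Claims (1) and (3) follow from \eqref{eq_tau} and Proposition \ref{prop_surface}.
\end{proof}

\subsection{Optimality of the Exponent}

\begin{proof}[Proof of Theorem \ref{thm_sharp}]
We may assume $\sigma<1$. Write $M_m$ near $\Sigma$ as $M_{\tau_m}$ and $\Sigma_m=\Sigma_{z_m}$ with $z_m=(u_m,\tau_m(\cdot,u_m))$. Then $z_m\to0$ in $\CC^{2+\sigma}$ and $b_m:=\partial_r\tau_m(\cdot,u_m)\to0$ in $\CC^{1+\sigma}$. For smooth $v$, equation \eqref{eq_first} says
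\[
\JJ'(z_m)[(v,0)]=-\JJ'(z_m)[(0,b_mv)].
\]
The left hand side converges to $\int_\Sigma E_1(0)v\dmu$. Up to terms bounded by $C\|b_mv\|_{C^1}$, the right hand side is
\[
-\int_\Sigma\frac{\partial\LL}{\partial w_{ij}}\,\nabla_i\nabla_j(b_mv)\dmu ,
\]
where the first factor is evaluated along $z_m$ and is bounded in $\CC^\sigma$.

Since $\sigma>1/2$, the space $\CC^\sigma$ embeds into the Sobolev space $W^{1/2,2}$. A smooth vector field $X$ maps $W^{1/2,2}$ to its dual, and so
\[
\left|\int_\Sigma f_1\,Xf_2\dmu\right|\leq C\|f_1\|_\sigma\|f_2\|_\sigma .
\]
Thus the integral above is bounded by $C\|b_mv\|_{1+\sigma}$ and tends to zero. It follows that $E_1(0)=0$, which is the claim by Lemma \ref{lemma_variation}.
\end{proof}


\section{Maximal Data and Negative Energy}\label{section_maximal}

\subsection{Trace Free Waves}

We now keep $(M,g)$ fixed and vary $K$. We use Gaussian coordinates $(x,r)\in\Sigma\times(-\delta,\delta)$ and write $\Sigma_u:=\{r=u(x)\}$. Let $E^0$ be the Euler-Lagrange operator of $u\mapsto\JJ[\Sigma_u]$ for $K=0$. This functional has the form \eqref{eq_L} with scalar $z=u$ and $B_2(x,0,0)=1$. By \eqref{eq_EL}, the surface $\Sigma_u$ is a Hawking surface of $(M,g,K)$ with parameter $\lambda$ if and only if
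\begin{equation}\label{eq_graph}
E^0(u)=\tfrac12\rho(\cdot,u)\,T .
\end{equation}
Here $T$ is computed on $\Sigma_u$, and $\rho\dmu\,\mathrm{d}r$ is the volume element of $g$. In particular $\rho(\cdot,0)=1$.

Let $\chi_\alpha$ and $\psi_\alpha$ be the functions of Appendix \ref{app_osc}, extended to be independent of $r$, and let $\zeta$ be the cut off function used before. Over the support of $\chi_\alpha$ the one forms
\[
\xi_\alpha^\pm:=\mathrm{d}\psi_\alpha\pm\mathrm{d}r,\qquad
\omega_\alpha^\pm:=\mathrm{d}r\mp\frac{\mathrm{d}\psi_\alpha}{|\mathrm{d}\psi_\alpha|^2}
\]
are orthogonal and span the same plane as $\mathrm{d}\psi_\alpha$ and $\mathrm{d}r$. Define
\[
S_\alpha^\pm:=\chi_\alpha\,\zeta(r)\left(2\,\omega_\alpha^\pm\otimes\omega_\alpha^\pm-|\omega_\alpha^\pm|^2\Big(g-\frac{\xi_\alpha^\pm\otimes\xi_\alpha^\pm}{|\xi_\alpha^\pm|^2}\Big)\right).
\]
On that plane the expression in the large brackets equals $\omega_\alpha^\pm\otimes\omega_\alpha^\pm$. Hence these smooth, compactly supported tensors satisfy
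\begin{equation}\label{eq_S}
\tr S_\alpha^\pm=0,\qquad S_\alpha^\pm\big((\xi_\alpha^\pm)^\#,\cdot\big)=0,\qquad S_\alpha^\pm(\partial_r,\partial_r)=\chi_\alpha\zeta(r).
\end{equation}
For functions $u$ and $c$ on $\Sigma$ we set
\begin{equation}\label{eq_K}
K[u,c]:=\frac{1}{2\sqrt k}\sum_{\alpha,\pm}\big(\cos\theta_\alpha^\pm\pm c\sin\theta_\alpha^\pm\big)S_\alpha^\pm,
\qquad\theta_\alpha^\pm:=k\big(\psi_\alpha\pm(r-u)\big).
\end{equation}
The phases are centered on the unknown surface. On $\Sigma_u$ they equal $k\psi_\alpha$, whatever $u$ is.

\begin{lemma}\label{lemma_T}
For $K=K[u,c]$ the right hand side of \eqref{eq_graph} has the form
\begin{equation}\label{eq_expansion}
\sum_\psi e^{\ii k\psi}\Big(a_\psi(x,u,\nabla u,c)+k^{-1}\tilde a_\psi(x,u,\nabla u,\nabla^2u,c,\nabla c)\Big).
\end{equation}
Here $\psi$ runs through $0$, $\pm2\psi_\alpha$ and $\pm\psi_\alpha\pm\psi_\beta$ with $\alpha<\beta$. The functions $a_\psi$ and $\tilde a_\psi$ are smooth and independent of $k$. For $\psi\neq0$ they vanish when $x$ lies outside a compact set on which $\mathrm{d}\psi\neq0$. Moreover, $a_0$ is real and $a_0(x,0,0,c)=c/4$.
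\end{lemma}

\begin{proof}
Along $\Sigma_u$ the tensors $K$ and $\nabla K$ are linear combinations of the functions $e^{\pm\ii k\psi_\alpha}$ with coefficients supported over $\supp\chi_\alpha$. For $K$ the coefficients are $k^{-1/2}$ times smooth functions of $(x,u,c)$. For $\nabla K$ they are $k^{1/2}$ times smooth functions of $(x,u,\nabla u,c)$, plus $k^{-1/2}$ times smooth functions of $(x,u,c,\nabla c)$.

Expanding the divergence in \eqref{eq_T} shows that $T$ consists of two kinds of terms. The first are contractions of $K\otimes\nabla K$ with $\nu$. The second are contractions of $K\otimes K$ with $\nu$ and the second fundamental form of $\Sigma_u$. This proves \eqref{eq_expansion}, and the statement on the supports follows from \eqref{eq_phases}.

Now let $u=0$. Since $K$ is trace free, \eqref{eq_S} gives
\begin{align*}
P&=-K(\nu,\nu)=-k^{-1/2}\phi_k/\sqrt2,\\
\tr_\Sigma\nabla_\nu K&=-(\nabla_\nu K)(\nu,\nu)=-k^{1/2}c\,\phi_k/\sqrt2+O(k^{-1/2}).
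\end{align*}
The product is $\frac c2\phi_k^2+O(k^{-1})$, and by \eqref{eq_phi_square} the part of $\frac c2\phi_k^2$ with phase $0$ is $c/2$. The term $HP^2$ is of order $k^{-1}$. The part of $P\eta$ with phase $0$ is $k^{-1}$ times a one form independent of $k$, so its divergence is of order $k^{-1}$ as well. Thus $a_0(x,0,0,c)=c/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_maximal}]
For smooth $y$ put $c:=4(E^0(0)+y)$ and
\[
\Phi(u,y):=E^0(u)-a_0(\cdot,u,\nabla u,c)\in\CC^{-3/2}.
\]
By Lemma \ref{lemma_T} we have $\Phi(0,y)=-y$. The derivative of $\Phi$ with respect to $u\in\CC^{5/2}$ at the origin has smooth coefficients and principal part $\frac12\Delta^2$. We restrict $y$ to a finite dimensional space of smooth functions complementing its range. Then $\Phi$ satisfies the hypotheses of Lemma \ref{lemma_perturb}.

Equation \eqref{eq_graph} with $K=K[u,c]$ reads $\Phi=R$, where $R(u,y)$ is the expression \eqref{eq_expansion} without the term $a_0$. Near the origin, $a_\psi$ is a Lipschitz function of $(u,y)$ with values in $C^1$, and $\tilde a_\psi$ is a Lipschitz function with values in $C^0$. By \eqref{eq_osc1}, both $\|R(0,0)\|_{-3/2}$ and the Lipschitz constant of $R$ are at most $C/k$. For large $k$ we thus find a solution with
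\[
\|u\|_{5/2}+\|y\|\leq C/k .
\]
It is smooth by Lemma \ref{lemma_regularity}. Hence $K_k:=K[u,c]$ is smooth and trace free, and $\Sigma_k:=\Sigma_u$ is a Hawking surface of $(M,g,K_k)$ with parameter $\lambda$.

Clearly $|K_k|\leq Ck^{-1/2}$. To estimate the divergence, note that $\mathrm{d}\theta_\alpha^\pm=k(\xi_\alpha^\pm\mp\mathrm{d}u)$. By \eqref{eq_S} the contribution of $\xi_\alpha^\pm$ vanishes. Therefore
\[
|\Div K_k|\leq Ck^{1/2}\|u\|_{C^1}+Ck^{-1/2}\leq Ck^{-1/2}.\qedhere
\]
\end{proof}

\subsection{Failure of Positivity and Rigidity}

\begin{proof}[Proof of Corollary \ref{cor_main}]
In each case we start from a sphere $\Sigma$ with $H>0$ in time symmetric data. The functions $H$ and $P$ converge uniformly in Theorems \ref{thm_flex} and \ref{thm_maximal}. Hence the approximating spheres eventually satisfy $H>|P|$.

(1) Let $\Sigma$ be an ellipsoid, not a round sphere, in a hyperplane of Minkowski space. By Willmore's inequality $\HH[\Sigma]>4\pi$, that is $\EE[\Sigma]<0$. Under dilations $\EE$ scales like a length. Thus it takes every negative value, and its first variation is not zero. Now apply Theorem \ref{thm_flex}.

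(2) Let $N=\R\times S^3$ be the Einstein static universe over the unit sphere. In an orthonormal frame adapted to the product its Einstein tensor is $\diag(3,-1,-1,-1)$. So it is nowhere flat and obeys the dominant energy condition. For a sphere in the slice $M=\{0\}\times S^3$ the Gauss equation yields
\[
\HH[\Sigma]=4\pi-|\Sigma|+\frac12\int_\Sigma|\A|^2\dmu .
\]
Hence geodesic spheres have positive energy. Take a path of ellipsoids in $\R^3$, centered at the origin, from a round one to one which is not round. Scale it down and map it to $S^3$ by normal coordinates. At a small enough scale all these surfaces have $H>0$ and the last one has negative energy. So one of them satisfies $\EE[\Sigma]=0$.

If the first variation of $\EE$ vanished at $\Sigma$, so would that of $\HH$. Then \eqref{eq_EL} would give $\Delta H+H(|\A|^2+2)=0$, and integrating this contradicts $H>0$. Thus all three parts of Theorem \ref{thm_flex} apply.

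(3) Let $g_E$ be the Euclidean metric. For $\epsilon>0$ the metric
\[
g=\left(1+\epsilon(1+|x|^2)^{-1/2}\right)^4g_E
\]
on $\R^3$ is complete and asymptotically flat. It has $\Sc>0$, because $(1+|x|^2)^{-1/2}$ is strictly superharmonic. For small $\epsilon$ the ellipsoid from (1) still has $H>0$ and $\EE<0$. Apply Theorem \ref{thm_maximal}. The tensors $K_k$ are supported in a fixed compact set, on which $\Sc$ has a positive lower bound. Hence \eqref{eq_dec} holds for large $k$. The energies of the $\Sigma_k$ converge to $\EE[\Sigma]<0$.
\end{proof}


\appendix

\section{H\"older Spaces and Oscillating Functions}\label{app_osc}

For non-integer $s>0$ let $\CC^s$ be the usual H\"older space on $\Sigma$. For non-integer $s\in(-2,0)$ let $\CC^s:=(1-\Delta)\CC^{s+2}$, with the induced norm. We use the following standard facts, see \cite[Chapter 13, Section 8]{Taylor}.
\begin{enumerate}
\item The space $C^0$ embeds into $\CC^s$ for $s<0$.
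\item A differential operator of order $j$ with smooth coefficients is bounded from $\CC^{s+j}$ to $\CC^s$.
\item If the operator is elliptic, it is Fredholm, and its range has a complement consisting of smooth functions.
\end{enumerate}

\begin{lemma}\label{lemma_lacunary}
Let $k\geq2$ and let $f_1,\dots,f_m$ be functions on a compact manifold with $\|f_l\|_{C^0}\leq Ak^{-l/2}$ and $\|f_l\|_{C^1}\leq Ak^{l/2}$. Then $\|\sum_lf_l\|_{1/2}\leq CA$ with $C$ independent of $m$ and $k$.
\end{lemma}

\begin{proof}
The supremum of the sum is bounded by a geometric series. At two points of distance $\varrho$ its values differ by at most
\[
CA\sum_{k^l\leq1/\varrho}\varrho\,k^{l/2}+2A\sum_{k^l>1/\varrho}k^{-l/2}\leq CA\varrho^{1/2}.\qedhere
\]
\end{proof}

\begin{lemma}
Let $\psi\in C^\infty(\Sigma)$ and let $Z\subset\Sigma$ be a compact set on which $\mathrm{d}\psi\neq0$. There is a constant $C$ such that for all $k\geq2$, all $m$ and all functions $a$ supported in $Z$ we have
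\begin{align}
\|ae^{\ii k\psi}\|_{-3/2}&\leq Ck^{-1}\|a\|_{C^1},\label{eq_osc1}\\
\|ae^{\ii k\psi}\|_{-3/2}&\leq C\left(k^{-3/2}\|a\|_{C^0}+k^{-2}\|a\|_{C^2}\right),\label{eq_osc2}\\
\Big\|\sum_{l=1}^mk^{3l/2}ae^{\ii k^l\psi}\Big\|_{-3/2}&\leq C\|a\|_{C^2},\label{eq_osc3}\\
\left|\int_\Sigma ae^{\ii k\psi}\dmu\right|&\leq Ck^{-2}\|a\|_{W^{2,1}}.\label{eq_osc4}
\end{align}
\end{lemma}

\begin{proof}
Choose a smooth vector field $X$ with $X\psi=1$ near $Z$ and write $e:=e^{\ii k\psi}$. Then
\begin{align*}
\ii k\,ae&=X(ae)-(Xa)e,\\
-k^2ae&=X^2(ae)-2X\big((Xa)e\big)+(X^2a)e .
\end{align*}
The operator $X$ maps $C^0$ to $\CC^{-3/2}$, and $X^2$ maps $\CC^{1/2}$ to $\CC^{-3/2}$. Thus the first identity gives \eqref{eq_osc1}. The second gives \eqref{eq_osc2}, since $\|ae\|_{1/2}\leq C(k^{1/2}\|a\|_{C^0}+\|a\|_{C^1})$.

For \eqref{eq_osc3} we use the second identity with $k^l$ in place of $k$, multiply by $k^{-l/2}$ and sum over $l$. Lemma \ref{lemma_lacunary} bounds $\sum_lk^{-l/2}ae^{\ii k^l\psi}$ in $\CC^{1/2}$, and the other two sums are dominated by geometric series. Finally, \eqref{eq_osc4} follows by integrating the second identity and using the divergence theorem.
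\end{proof}

We now define the functions $\phi_k$. Choose finitely many smooth functions $\chi_\alpha$, each supported in a coordinate chart, with $\sum_\alpha\chi_\alpha^2=1$. Let $\psi_\alpha\in C^\infty(\Sigma)$ agree with a coordinate function near $\supp\chi_\alpha$. After multiplying the $\psi_\alpha$ successively by large constants, we have $|\mathrm{d}\psi_\beta|>|\mathrm{d}\psi_\alpha|$ on $\supp\chi_\beta$ whenever $\alpha<\beta$. Thus
\begin{equation}\label{eq_phases}
\mathrm{d}\psi_\alpha\neq0\ \text{ on }\supp\chi_\alpha,\qquad
\mathrm{d}(\psi_\alpha\pm\psi_\beta)\neq0\ \text{ on }\supp\chi_\alpha\cap\supp\chi_\beta\ \text{ for }\alpha\neq\beta .
\end{equation}
Set
\[
\phi_k:=\sqrt2\sum_\alpha\chi_\alpha\cos(k\psi_\alpha).
\]
Then $\|\phi_k\|_{C^j}\leq C_jk^j$ and
\begin{equation}\label{eq_phi_square}
\phi_k^2-1=\sum_\alpha\chi_\alpha^2\cos(2k\psi_\alpha)+2\sum_{\alpha<\beta}\sum_\pm\chi_\alpha\chi_\beta\cos\big(k(\psi_\alpha\pm\psi_\beta)\big).
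\end{equation}
By \eqref{eq_phases} the preceding lemma applies to every term of $\phi_k$ and of $\phi_k^2-1$.


\section{Perturbation and Regularity}

The first lemma is a form of the inverse function theorem.

\begin{lemma}\label{lemma_perturb}
Let $\Phi$ be a $C^1$ map from a ball $\mathcal B$ around the origin of a Banach space to a Banach space $\mathcal Y$. Suppose that $\Phi(0)=0$ and that $\Phi'(0)$ is surjective with finite dimensional kernel. Then there are $\epsilon,C>0$ with the following property. If $R:\mathcal B\to\mathcal Y$ has Lipschitz constant at most $\epsilon$ and $\|R(0)\|\leq\epsilon$, then $\Phi(\xi)=R(\xi)$ has a solution with $\|\xi\|\leq C\|R(0)\|$.
\end{lemma}

\begin{proof}
Let $Q$ be a bounded right inverse of $\Phi'(0)$. On a small ball in $\mathcal Y$ the map $f\mapsto f-\Phi(Qf)$ has Lipschitz constant at most $1/4$. If $\epsilon$ is small, then $f\mapsto f-\Phi(Qf)+R(Qf)$ has Lipschitz constant at most $1/2$ there and maps the closed ball of radius $2\|R(0)\|$ to itself. Its fixed point $f$ yields the solution $\xi=Qf$.
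\end{proof}

\begin{lemma}\label{lemma_regularity}
Let $E$ be the Euler-Lagrange operator of a functional of the form \eqref{eq_L}, with $z$ scalar or vector valued. Let $z\in\CC^{5/2}$ be such that $\gamma_z$ is positive definite and $B_2$ is invertible along $z$. If $E(z)=G(x,z,\nabla z,\nabla^2z)$ for a smooth function $G$, then $z$ is smooth.
\end{lemma}

\begin{proof}
Suppose that $z\in\CC^s$ for some $s\in\{5/2,7/2,\dots\}$. We show that $z\in\CC^{s+1}$. Note that $\gamma_z\in\CC^{s-1}$ and
\[
\frac{\partial\LL}{\partial z_{ij}}=\gamma_z^{ij}Y,\qquad Y:=\frac12B_2D_zz+B_1\in\CC^{s-2}.
\]
Let $Lv:=\nabla_i(\gamma_z^{ij}\nabla_jv)-v$. For each component of $Y$ the equation takes the form
\[
\int_\Sigma Y\,Lv\dmu=\int_\Sigma F^i\nabla_iv+F^0v\dmu\qquad\text{for all }v\in C^2,
\]
with $F^i,F^0\in\CC^{s-2}$. By Schauder theory \cite[Chapter 6 and Section 8.11]{GT} the equation $L\tilde Y=-\nabla_iF^i+F^0$ has a weak solution $\tilde Y\in\CC^{s-1}$, and $L:\CC^{5/2}\to\CC^{1/2}$ is surjective. The difference $Y-\tilde Y$ is orthogonal to the range of this map and hence vanishes. Therefore
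\[
\gamma_z^{ij}\nabla_i\nabla_jz=2B_2^{-1}(Y-B_1)\in\CC^{s-1},
\]
and Schauder theory gives $z\in\CC^{s+1}$.
\end{proof}


\end{document}
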